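\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Fp}{{\mathbb F}_{p}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\et}{{\rm \acute{e}t}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\Dl}{D^{b}_{\rm lfgu}}
\newcommand{\Dc}{D^{b}_{\rm c}}
\newcommand{\Dt}{D^{b}_{\rm ctf}}
\newcommand{\sS}{{\mathsf S}}
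\newcommand{\sM}{{\mathsf M}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\rM}{{\rm M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{A direct proof of the Riemann-Hilbert correspondence for unit $F$-crystals on embeddable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a scheme over a perfect field of characteristic $p>0$, immersed in a proper smooth scheme over the truncated Witt ring $W_n$.
Ohkawa proved that the derived category of locally finitely generated unit $F$-crystals of finite Tor dimension on $X$ is independent of the immersion and is anti-equivalent to $\Dt(X_{\et},{\mathbb Z}/p^n{\mathbb Z})$.
We give a short proof of this theorem.
The Emerton-Kisin correspondence for smooth $W_n$-schemes is proved along the way, without direct images of $\cD$-modules or Kashiwara's theorem.
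The proof also applies without the hypotheses of properness and finite Tor dimension.
\end{abstract}

\section{Introduction}

On a complex manifold, the Riemann-Hilbert correspondence of Kashiwara \cite{Kas} and Mebkhout \cite{Me} recovers a regular holonomic complex of $\cD$-modules from its constructible complex of solutions.
Emerton and Kisin \cite{EK} found a counterpart for the coefficient ring $\Lambda={\mathbb Z}/p^n{\mathbb Z}$ in characteristic $p$.
Let $P$ be a smooth scheme over $W_n=W_n(k)$, where $k$ is a perfect field, and let $\cD_{F,P}$ be the sheaf of rings generated by the differential operators and a local lift of Frobenius.
Their theorem says that the solution functor is an anti-equivalence
\begin{equation}\label{eEK}
\Sol_P:\Dl(\cD_{F,P})^{\circ}\longrightarrow \Dt(P_{\et},\Lambda).
\end{equation}

Ohkawa \cite{Oh} extended this to every $k$-scheme $X$ which is $W_n$-embeddable, that is, which has an immersion $i:X\hookrightarrow P$ over $W_n$ with $P$ proper and smooth.
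He defined a subcategory $\Dl(X/W_n)^{\circ}$ of $\Dl(\cD_{F,P})^{\circ}$ by conditions on local cohomology and showed that it does not depend on $i$.
His main theorem \cite[Theorem 4.12]{Oh} says that
\begin{equation}\label{eOh}
\Sol_X=i^{-1}\Sol_P:\Dl(X/W_n)^{\circ}\longrightarrow \Dt(X_{\et},\Lambda)
\end{equation}
is an anti-equivalence.
Most of the difficulty lies in (\ref{eEK}), which \cite{Oh} quotes.
It is reached in \cite{EK} by developing a theory of $\cO[F]$-modules over $k$, with direct images and Kashiwara's theorem, developing a second such theory over $W_n$, and comparing the two.
For the independence of $i$, \cite{Oh} then uses these tools in an induction on $\dim X$ and on $n$.

\bigskip
In this article we prove (\ref{eOh}) and the independence of $i$ (Theorem \ref{main}) from the definitions, using only textbook commutative algebra and \'etale sheaf theory.
In particular, we do not assume (\ref{eEK}), even for $n=1$.

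The proof rests on one formula.
On an affine open $\Spec R$, a finitely generated unit module $N$ is generated by a finite $R$-submodule $N_0$ with $N_0\subset F^*N_0$, called a root.
We show that, up to the normalizing shift,
\begin{equation}\label{eformula}
{\rm H}^q(\Sol_P N)\cong\text{the \'etale sheaf of Frobenius invariants of }\Ext^q_R(N_0,R).
\end{equation}
This has three consequences.
First, $\Sol_P N$ is constructible.
Second, $\Sol_P$ kills no nonzero complex, by local duality at a generic point of the support.
Third, biduality holds for the sheaves $j_!\Fp$ with $j$ affine \'etale, and these generate the constructible derived category.
The three statements formally imply (\ref{eEK}), and we then read off (\ref{eOh}) and the independence of $i$ on the \'etale side.
All $n$ are treated at once.

\bigskip
The article is arranged as follows.
The second section fixes the definitions.
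The third section proves (\ref{eformula}).
In subsection \ref{s41} we treat smooth $W_n$-schemes, and in subsection \ref{s42} we prove the main theorem.
Subsection \ref{s43} is a supplement which recovers the compatibility with inverse images, tensor products and direct images.
For direct images we quote two properties of the functor $g_+$ from \cite{EK}; they play no role in the main theorem.

\bigskip
For $n=1$ there are two later proofs of (\ref{eEK}).
Bhatt and Lurie \cite{BL} deduce it from their covariant correspondence and a duality for Frobenius modules.
Mathew \cite{Ma} works on the big \'etale site, with a full faithfulness theorem related to the vanishing theorems of Breen and Kato.
Both papers also give a covariant theory of $p$-power torsion sheaves in terms of Witt vectors, and Baudin \cite{Ba} builds on \cite{BL} to obtain a correspondence for $W_n$-Cartier crystals.
These works cover more general schemes than we do.
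Our argument needs neither a covariant correspondence nor a big site, and it applies to $\cD_{F,P}$-modules with $n>1$, for which we know of no proof of (\ref{eEK}) other than that of \cite{EK}.

Several of our ingredients are borrowed.
Roots are due to Lyubeznik \cite{Ly}.
For $\cO[F]$-modules over $k$, their existence and the associated two-term presentation are in \cite{EK}; see also \cite[\S11]{BL}.
Dualizing a root to obtain a module with a Frobenius action is an idea present in \cite{Ly} and \cite[\S12]{BL}.
Lemma \ref{ops} is a form of Frobenius descent (cf.\ \cite{Be}), Lemma \ref{lang} is classical Artin-Schreier-Lang theory (cf.\ \cite[\S4.1]{Kat} and \cite{BP}), and Lemma \ref{gen} is the trace method of \cite[IX]{SGA4} (cf.\ also \cite[\S2]{Ma}).
The possibility of comparing embeddings on the \'etale side is noted in the introduction of \cite{S}.
Our contribution is to establish (\ref{eformula}) directly over $\cD_{F,P}$, and to show in Lemmas \ref{bidual} and \ref{cons} that it suffices for the whole correspondence.

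\subsection*{Conventions}
We fix a perfect field $k$ of characteristic $p$ and an integer $n\geq1$, and put $\Lambda={\mathbb Z}/p^n{\mathbb Z}$.
Smooth $W_n$-schemes are separated and of finite type, and $d_P$ is the dimension of $P$, a locally constant function.
We write $\Dc$ for bounded complexes with constructible cohomology, and $\Dt$ for those which also have finite Tor dimension.
A thick subcategory is a strictly full triangulated subcategory closed under direct summands.
A product of subsets, such as $RFN$, means the additive group generated by the products of their elements.

We use the following standard facts on \'etale sheaves on a scheme of finite type over $W_n$ \cite[VIII, IX]{SGA4}.
Isomorphisms can be tested on stalks at geometric points $\bar x$ lying over closed points $x$.
A sheaf represented by an \'etale scheme of finite type is constructible.
Subquotients and extensions of constructible sheaves are constructible.

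\section{Preliminaries}

\subsection{Locally finitely generated unit $\cD_{F,P}$-modules}\label{s21}

By a \emph{chart} we mean a smooth affine $W_n$-scheme $\Spec R$ with a lift $F:R\to R$ of the absolute Frobenius, compatible with the Frobenius of $W_n$.
Every smooth affine $W_n$-scheme has such a lift.
It is finite and faithfully flat, and it induces the identity on the space $\Spec R$.
It extends uniquely to every \'etale $R$-algebra $B$, and the map $F^*B=R\otimes_{F,R}B\to B$, $a\otimes z\mapsto aF(z)$, is bijective.

The ring $R$ is Gorenstein, being smooth over $W_n$.
We need two consequences \cite[Chapter 3]{BH}.
One has $\Ext^q_R(-,R)=0$ for $q>\dim R$.
If $\fp$ is a prime of height $c$ and $V\neq0$ is an $R_{\fp}$-module of finite length, then
\begin{equation}\label{eGor}
\Ext^q_{R_{\fp}}(V,R_{\fp})\neq0\quad\text{if and only if}\quad q=c.
\end{equation}

We recall the definitions of \cite{EK}, following \cite[\S2]{Oh}.
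Let $P$ be a smooth $W_n$-scheme and $\cD_P$ its sheaf of Grothendieck differential operators over $W_n$.
The bimodules $F^{r*}\cD_P$ on charts glue, and $\cD_{F,P}=\bigoplus_{r\geq0}F^{r*}\cD_P$ is the tensor algebra of $F^*\cD_P$ over $\cD_P$.
A left $\cD_{F,P}$-module is thus a $\cD_P$-module $\cN$ with a $\cD_P$-linear map $F^*\cN\to\cN$.
An example is $\cO_P$.
The module $\cN$ is \emph{unit} if it is $\cO_P$-quasi-coherent and this map is bijective.
We write $\Dl(\cD_{F,P})$ for the full subcategory of $D^b(\cD_{F,P})$ of complexes whose cohomology sheaves are unit and locally finitely generated over $\cD_{F,P}$.
A superscript $\circ$ imposes finite Tor dimension over $\cO_P$.

On a chart, let $D$ and $A$ be the rings of global sections of $\cD_P$ and $\cD_{F,P}$.
Writing $F$ also for $1\otimes1\in F^*D$, we have
\[
A=\bigoplus_{r\geq0}A_r,\qquad A_r=F^{r*}D=RF^rD,\qquad Fa=F(a)F\quad(a\in R).
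\]
Since $D$ is a flat right $R$-module and $F$ is flat, $A$ is a flat right $R$-module.
The element $aF^r\partial$ acts on $R$ by $x\mapsto aF^r(\partial x)$.
\emph{An element of $A_r$ is determined by its action on $R$.}
Indeed, let $I\subset R\otimes_{W_n}R$ be the ideal of the diagonal.
The $R$-modules $(R\otimes_{W_n}R)/I^m$ are finite projective, so $A_r=\varinjlim_m\Hom_R((R\otimes_{W_n}R)/I^m,F^r_*R)$, and the action on $x$ is evaluation at $1\otimes x$.

\subsection{The functors $\Sol_P$ and $\rM_P$}

Let $\pi:P_{\et}\to P$ be the morphism to the Zariski site, and put $\cO=\cO_{P_{\et}}$ and $\cA=\pi^*\cD_{F,P}$.
The ring of sections of $\cA$ over an affine \'etale $U$ is $\Gamma(U,\cD_{F,U})$.
By \'etale descent for quasi-coherent sheaves and their cohomology, $\pi^*$ and $\RR\pi_*$ identify the bounded derived categories with quasi-coherent cohomology over $\cD_{F,P}$ and over $\cA$.
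We make this identification from now on.
On a chart, we use the same letter for a module and for the associated \'etale sheaf.

The ring $\Lambda$ is central in $\cA$.
We define contravariant functors between $D(\cA)$ and $D(P_{\et},\Lambda)$ by
\[
\sS(\cN)=\RR\uHom_{\cA}(\cN,\cO),\qquad \sM(K)=\RR\uHom_{\Lambda}(K,\cO).
\]
As $\cA$ is flat over $\Lambda$, one injective resolution of the $\cA$-module $\cO$ computes both.
The functors of \cite{EK} and \cite{Oh} are $\Sol_P=\sS(-)[d_P]$ and $\rM_P=\sM(-)[d_P]$.
The shifts cancel in either composite.
The adjunction
\[
\Hom_{D(\cA)}(\cN,\sM K)=\Hom_{D(\cA)}(\cN\otimes^{\LL}_{\Lambda}K,\cO)=\Hom_{D(P_{\et},\Lambda)}(K,\sS\cN)
\]
gives evaluation morphisms $\eta_K:K\to\sS\sM K$ and $\varepsilon_{\cN}:\cN\to\sM\sS\cN$ satisfying
\begin{equation}\label{etri}
\sS(\varepsilon_{\cN})\circ\eta_{\sS\cN}={\rm id}.
\end{equation}
All of this commutes with restriction to \'etale $P$-schemes.

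\section{Roots and solutions}

Throughout this section $P=\Spec R$ is a chart.

\subsection{Roots}

Let $N$ be a unit $A$-module.
For an $R$-submodule $N_0$ we put $N_r=RF^rN_0$.
Since $F$ is flat, the natural map $F^{r*}N_0\to N_r$ is bijective.

\begin{defi}
A root of $N$ is a finitely generated $R$-submodule $N_0$ such that $N_0\subset N_1$ and $N=\bigcup_rN_r$.
\end{defi}

Given a root, let $\beta$ be the $A$-linear endomorphism of $A\otimes_RN_0$ which extends the map $N_0\subset N_1\cong F^*N_0\to A\otimes_RN_0$, where the last arrow is $a\otimes v\mapsto aF\otimes v$.

\begin{prop}\label{root}
Every finitely generated unit $A$-module $N$ has a root.
For any root $N_0$, the following sequence is exact, where $\mu$ is the multiplication:
\begin{equation}\label{epres}
0\to A\otimes_RN_0\xrightarrow{1-\beta}A\otimes_RN_0\xrightarrow{\mu}N\to0.
\end{equation}
\end{prop}

The differential operators are handled by the next lemma.
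Put $D^{(e)}=\End_{F^e(R)}(R)$.
These rings contain $R$, increase with $e$, and are finitely generated as left $R$-modules.

\begin{lemm}\label{ops}
One has $D=\bigcup_eD^{(e)}$, and in the ring $A$ one has
\[
{\rm(a)}\ \ D^{(e)}F^e\subset RF^e,\qquad\qquad{\rm(b)}\ \ D^{(e)}F\subset RFD^{(e)}.
\]
\end{lemm}
\begin{proof}
Let $I_e$ be the ideal of $R\otimes_{W_n}R$ generated by $(F\otimes F)^e(I)$.
Inside $\End_{W_n}(R)$, the ring $D^{(e)}$ consists of the elements killed by $I_e$, and $D$ consists of those killed by a power of $I$.
As $F\otimes F$ lifts Frobenius and $p$ is nilpotent, $I$ lies in the radical of $I_e$, so $I_e$ contains a power of $I$.
Conversely, put $J=I+(p)$.
Since $dF(a)$ is divisible by $p$ in $\Omega^1_{R/W_n}=I/I^2$ for all $a\in R$, we have $I_1\subset IJ$.
By induction $I_e\subset IJ^e$, which lies in $I^m$ for $e\geq m+n$.
This proves the first assertion.

We may check (a) and (b) on the action on $R$.
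Let $\partial\in D^{(e)}$.
Then $\partial F^e=\partial(1)F^e$, which gives (a).
Since $R$ is finite projective over $F^e(R)$, there are $x_i\in R$ and $F^e(R)$-linear maps $\lambda_i:R\to F^e(R)$ with $x=\sum_i\lambda_i(x)x_i$ for all $x$.
Applying $\partial F$ to this identity gives $\partial F=\sum_i\partial(F(x_i))\,F\lambda_i$.
As $\lambda_i\in D^{(e)}$, this gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
Write $N=AG$ with $G$ a finitely generated $R$-submodule.
Since $N=RFN=\sum_{r\geq1}RF^rDG$, there are $e$ and $s$ such that
\[
G\subset\sum_{r=1}^{s}RF^rG',\qquad\text{where }G'=D^{(e)}G.
\]
By (b) the sum is stable under $D^{(e)}$, so it contains $G'$.
Hence the finitely generated $R$-module $N_0=\sum_{r=0}^{s-1}RF^rG'$ satisfies $N_0\subset N_1$.
By (a), $N_r$ is stable under $D^{(r)}$.
The increasing union $\bigcup_rN_r$ is therefore stable under $D$ and $F$.
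It contains $G$, so it equals $N$.

Now let $N_0$ be any root.
The map $\mu$ is surjective and $\mu\beta=\mu$.
The map $1-\beta$ is injective, because $\beta$ raises the degree in $\bigoplus_rA_r\otimes_RN_0$ by one.
For $\theta\in RF^rD^{(e)}$, $v\in N_0$ and $t\geq e$, (a) gives
\[
\beta^t(\theta\otimes v)\in\theta RF^t\otimes N_0\subset RF^{r+t}\otimes N_0.
\]
So, modulo the image of $1-\beta$, each element of $A\otimes_RN_0$ comes from $F^{s*}N_0$ for some large $s$.
As $F^{s*}N_0\to N$ is injective, the sequence is exact in the middle.
\end{proof}

\begin{coro}\label{thick}
For every smooth $W_n$-scheme $Q$, the subcategory $\Dl(\cD_{F,Q})$ is thick.
\end{coro}
\begin{proof}
We work on a chart.
Unit modules are closed under kernels, cokernels and extensions, because $F$ is flat.
It remains to see that a unit submodule $N'$ of a finitely generated unit module $N$ is finitely generated.
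If $N_0$ is a root of $N$, flatness gives $N'\cap N_r=RF^r(N'\cap N_0)$, so $N'\cap N_0$ generates $N'$.
\end{proof}

\subsection{Computation of the solution complex}

A \emph{$\varphi$-module} is a finitely generated $R$-module $E$ with an additive endomorphism $\varphi$ such that $\varphi(av)=F(a)\varphi(v)$.
The map $\varphi$ extends to the \'etale sheaf $E$, and we write $E^{\varphi}$ for the kernel of $1-\varphi$ on this sheaf.

\begin{lemm}\label{lang}
Let $E$ be a $\varphi$-module.

{\rm(1)} The map $1-\varphi$ is surjective on the \'etale sheaf $E$, and $E^{\varphi}$ is constructible.

{\rm(2)} Let $x$ be a closed point, with maximal ideal $\fm$.
Then $E^{\varphi}_{\bar x}=0$ if and only if $\varphi$ is nilpotent on $E/\fm E$.
\end{lemm}
\begin{proof}
(1) Suppose first that $E=(R/p)^m$.
Then $1-\varphi$ is given by an endomorphism $v\mapsto v-Cv^{(p)}$ of the group scheme ${\mathbb G}_a^m$ over $R/p$, where $C$ is a matrix and $v^{(p)}$ is the coordinatewise $p$-th power.
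Its Jacobian is the identity, so it is \'etale.
On each geometric fibre its image is an open subgroup of a connected group, so it is surjective.
It therefore induces a surjection of \'etale sheaves, whose kernel is represented by an affine \'etale scheme.

Any $\varphi$-module killed by $p$ is a quotient of one of this form: choose generators and lift $\varphi$.
Using the filtration $p^iE$, we see that $1-\varphi$ is always surjective.
By the snake lemma $E\mapsto E^{\varphi}$ is exact, and constructibility follows in the same way.

(2) By exactness, $E^{\varphi}$ maps onto $(E/pE)^{\varphi}$ and is an iterated extension of quotients of it.
So we may assume $pE=0$.
Then $\varphi(\fm^iE_{\bar x})\subset\fm^{pi}E_{\bar x}$, and $(\fm E)^{\varphi}_{\bar x}=0$ by Krull's intersection theorem.
Hence $E^{\varphi}_{\bar x}$ is the group of fixed vectors in $V=E\otimes_R\bar k$, where $\bar k$ is the residue field of $\bar x$.
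If $\varphi$ is nilpotent on $E/\fm E$, this group is zero.
Otherwise $\varphi$ is bijective on the nonzero subspace $V'=\bigcap_r\varphi^r(V)$.
In a basis of $V'$ the fixed vectors are the solutions of $v^{(p)}=C^{-1}v$, for an invertible matrix $C$.
These equations define a finite \'etale $\bar k$-scheme of degree $p^{\dim V'}>1$.
\end{proof}

Let $N_0$ be a root of a unit module $N$, and put $E^q=\Ext^q_R(N_0,R)$.
Flat base change and the inclusion $N_0\subset N_r$ give maps
\begin{equation}\label{elin}
F^{r*}E^q=\Ext^q_R(N_r,R)\longrightarrow E^q.
\end{equation}
The map for $r=1$ makes $E^q$ a $\varphi$-module.
The inclusion $N_r\subset N_{r+1}$ is the pullback of $N_0\subset N_1$ by $F^r$, so (\ref{elin}) is the linearization of $\varphi^r$.

\begin{prop}\label{formula}
There are isomorphisms ${\rm H}^q(\sS N)\cong(E^q)^{\varphi}$, given for $q=0$ by restricting homomorphisms to $N_0$.
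In particular $\sS N$ lies in $\Dc(P_{\et},\Lambda)$.
\end{prop}
\begin{proof}
For an \'etale $R$-algebra $B$, the module $B\otimes_RN_0$ is a root of $B\otimes_RN$.
So (\ref{epres}) gives an exact sequence of $\cA$-modules.
Since $\cA$ is right flat over $\cO$, we have $\sS(\cA\otimes_{\cO}N_0)=\RR\uHom_{\cO}(N_0,\cO)$, and we obtain a distinguished triangle
\[
\sS N\to\RR\uHom_{\cO}(N_0,\cO)\xrightarrow{1-\sS(\beta)}\RR\uHom_{\cO}(N_0,\cO)\xrightarrow{+}.
\]
Choose a resolution $L\to N_0$ by finite free $R$-modules and a lift $\gamma:L\to F^*L$ of $N_0\to F^*N_0$.
On $\uHom_{\cO}(L,\cO)$ the map $\sS(\beta)$ is $u\mapsto F^*(u)\circ\gamma$.
It thus induces $\varphi$ on the cohomology sheaves $E^q$.
The long exact sequence and Lemma \ref{lang} (1) give the result, as $E^q=0$ for $q>\dim R$.
\end{proof}

\section{Riemann-Hilbert correspondence for unit $F$-crystals}

\subsection{Smooth $W_n$-schemes}\label{s41}

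\begin{theo}\label{smooth}
Let $P$ be a smooth $W_n$-scheme.
Then $\Sol_P$ and $\rM_P$ are quasi-inverse anti-equivalences between $\Dl(\cD_{F,P})$ and $\Dc(P_{\et},\Lambda)$.
They interchange $\Dl(\cD_{F,P})^{\circ}$ and $\Dt(P_{\et},\Lambda)$.
\end{theo}

The proof uses three lemmas, in which $P=\Spec R$ is a chart.

\begin{lemm}\label{gen}
The sheaves $j_!\Fp$, with $j:U\to P$ \'etale and $U$ affine, generate $\Dc(P_{\et},\Lambda)$ as a thick subcategory.
\end{lemm}
\begin{proof}
A constructible sheaf is an iterated extension of sheaves $i_!{\mathcal L}$, where $i:Z\hookrightarrow P$ is a connected closed subscheme of an affine open $V$, and $\mathcal L$ is a locally constant $\Fp$-sheaf of finite rank.
Let $f:Y\to Z$ be the finite \'etale cover attached to a Sylow $p$-subgroup of the monodromy group of $\mathcal L$.
Its degree is prime to $p$, so the trace makes $\mathcal L$ a direct summand of $f_*f^{-1}{\mathcal L}$.
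A $p$-group acts unipotently on a finite $\Fp$-vector space, so $f^{-1}{\mathcal L}$ is an iterated extension of copies of $\Fp$.
It therefore suffices to treat $i_!f_*\Fp$.

An \'etale algebra over a quotient ring lifts to an \'etale algebra \cite[Tag 04D1]{St}, so $Y=U\times_VZ$ with $U$ affine and \'etale over $V$.
Let $j:U\to P$ be the projection and $h:Y\hookrightarrow U$ the closed immersion.
Then $i_!f_*\Fp=j_!h_*\Fp$.
Cover $U\setminus Y$ by finitely many affine opens.
The alternating \v{C}ech complex is a finite resolution of $h_*\Fp$ by finite sums of extensions by zero of $\Fp$ from affine opens of $U$, including $U$ itself.
We conclude by applying $j_!$.
\end{proof}

\begin{lemm}\label{bidual}
Let $j:U=\Spec B\to P$ be \'etale and $K=j_!\Fp$.
Then $\sM K$ is the $A$-module $N=p^{n-1}B$ placed in degree $0$.
This module is finitely generated unit, and $\eta_K$ is an isomorphism.
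\end{lemm}
\begin{proof}
Since $\cO$ is flat over $\Lambda$, the periodic free resolution of $\Fp$ gives $\RR\uHom_{\Lambda}(\Fp,\cO)=p^{n-1}\cO$.
As $j$ is affine, $\sM K=\RR j_*(p^{n-1}\cO_{U_{\et}})=N$.
We identify $N$ with $B/p$, on which $F$ is the $p$-th power map.
It is unit because $B$ is \'etale.

Let $y_1,\dots,y_m$ generate the $R$-algebra $B$, and let $V_d\subset B/p$ be the $R$-span of the monomials of degree $\leq d$.
As $N=RFN$, there is a $c$ such that $RFV_c$ contains the finitely many monomials $y^{\alpha}$ with all $\alpha_i<p$.
From $y^{\alpha+p\nu}=y^{\alpha}F(y^{\nu})$ we get $V_d\subset RFV_{c+\lfloor d/p\rfloor}$.
For $d>2c$ we have $c+d/p<d$.
By induction on $d$, the module $V_{2c}$ generates $N$ over $A$.

We test $\eta_K$ at a geometric point $\bar x$ over a closed point $x$.
Replace $P$ by a connected affine \'etale neighbourhood of $\bar x$ over which every point of $U_{\bar x}$ lies on a section.
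Sections of $j$ are open and closed, so $U$ is now a disjoint union of copies of $P$ and of an affine scheme with empty fibre over $x$.
It suffices to treat these two cases.

Suppose that $U=P$.
Then $N=p^{n-1}R$ is its own root.
By the periodic resolution, $E^q=0$ for $q>0$, and $E^0$ is the free $R/p$-module on the inclusion $\iota:N\to R$.
One has $\varphi(a\iota)=a^p\iota$.
Proposition \ref{formula} gives $\sS N=\Fp\,\iota$, and $\eta_K$ sends $1$ to $\iota$.

Suppose that $U_x$ is empty, so that $K_{\bar x}=0$.
If $\fm$ is the ideal of $x$, then $\fm B=B$, and we can write $1=\sum a_iz_i$ with $a_i\in\fm$ and $z_i\in B$.
Choose a root $N_0$ of $N$, and then $r$ such that $z_iN_0\subset N_r$ for all $i$.
The inclusion $N_0\to N_r$ is the linear combination, with coefficients $a_i$, of the $R$-linear maps $z_i:N_0\to N_r$.
By (\ref{elin}), $\varphi^r(E^q)\subset\fm E^q$ for every $q$.
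Proposition \ref{formula} and Lemma \ref{lang} (2) give $(\sS N)_{\bar x}=0$.
\end{proof}

\begin{lemm}\label{cons}
If $\cN\in\Dl(\cD_{F,P})$ is nonzero, then $\sS\cN$ is nonzero.
\end{lemm}
\begin{proof}
Choose a root $N^t_0$ of each $N^t={\rm H}^t(\cN)$, and put $E^{q,t}=\Ext^q_R(N_0^t,R)$.
Let $\fp$ be a minimal prime of the support of $\bigoplus_tN_0^t$, and let $c$ be its height.
The modules $N^t_0$ and $N^t_1\cong F^*N^t_0$ have the same support, so both have finite length at $\fp$.
By (\ref{eGor}), applied to $N_0^t$ and to $N_1^t/N_0^t$, the following statements hold at $\fp$ for all $t$:
\[
E^{q,t}=0\ \text{ for }q\neq c,\qquad F^*E^{c,t}\to E^{c,t}\ \text{ is surjective}.
\]
Only finitely many nonzero modules are involved, and they are finitely generated.
After inverting an element outside $\fp$, we may assume that the statements hold on $P$.

Each $\sS N^t$ is now concentrated in degree $c$, by Proposition \ref{formula}.
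The spectral sequence ${\rm H}^q(\sS N^t)\Rightarrow{\rm H}^{q-t}(\sS\cN)$ degenerates, so ${\rm H}^{c-t}(\sS\cN)\cong(E^{c,t})^{\varphi}$.
By (\ref{eGor}), $E=E^{c,t}$ is nonzero for some $t$.
Choose a maximal ideal $\fm$ with $E/\fm E\neq0$.
Since $\varphi(E)$ generates $E$, the map $\varphi$ is not nilpotent on $E/\fm E$.
Hence $E^{\varphi}\neq0$ by Lemma \ref{lang} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Cover $P$ by finitely many charts.
By Propositions \ref{root} and \ref{formula}, $\sS$ maps $\Dl(\cD_{F,P})$ into $\Dc(P_{\et},\Lambda)$.
The objects $K$ such that $\sM K\in\Dl(\cD_{F,P})$ and $\eta_K$ is an isomorphism form a thick subcategory, by Corollary \ref{thick}.
Both conditions can be checked on the charts.
By Lemmas \ref{gen} and \ref{bidual}, they hold for all $K\in\Dc(P_{\et},\Lambda)$.
For $\cN\in\Dl(\cD_{F,P})$, (\ref{etri}) now shows that $\sS(\varepsilon_{\cN})$ is an isomorphism.
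So $\sS$ kills the cone of $\varepsilon_{\cN}$, and this cone is zero by Lemma \ref{cons}.
This proves the first assertion.

For the second we use two elementary facts.

(i) \emph{A bounded complex $\cN$ of $\cO$-modules has finite Tor dimension over $\cO$ if and only if it has finite Tor dimension over $\Lambda$.}
One direction holds because $\cO$ is flat over $\Lambda$.
For the other, it suffices to bound $\cN\otimes^{\LL}_{\cO}{\mathcal G}$ uniformly for modules $\mathcal G$ killed by $p$.
This complex is $(\cN\otimes_{\Lambda}^{\LL}\Fp)\otimes^{\LL}_{\cO/p}{\mathcal G}$, and the stalks of $\cO/p$ are regular of dimension at most $\dim P$.

(ii) \emph{If a complex $C$ of sheaves of $\Lambda$-modules and $\RR\uHom_{\Lambda}(\Fp,C)$ both have cohomology in degrees $[a,b]$, then $C$ has Tor amplitude in $[a,b]$.}
Since $\Fp$ has a resolution by finite free modules, we may pass to a stalk.
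Take an injective resolution $J^{\bullet}$ starting in degree $a$, and put $Z=\ker(J^b\to J^{b+1})$.
Then $\Ext^1_{\Lambda}(\Fp,Z)=0$, so $Z$ is injective by Baer's criterion.
Injective $\Lambda$-modules are free, so $\tau_{\leq b}J^{\bullet}$ is a complex of free modules.

If $K\in\Dt(P_{\et},\Lambda)$, then $K\otimes^{\LL}_{\Lambda}\Fp$ lies in $\Dc(P_{\et},\Lambda)$.
If $\cN\in\Dl(\cD_{F,P})^{\circ}$, then $\cN\otimes^{\LL}_{\Lambda}\Fp$ lies in $\Dl(\cD_{F,P})$.
Indeed, both complexes are bounded, and each cohomology sheaf can be computed from a finite part of the free resolution of $\Fp$.
By the first assertion, the complexes
\[
\RR\uHom_{\Lambda}(\Fp,\sM K)=\sM(K\otimes^{\LL}_{\Lambda}\Fp),\qquad
\RR\uHom_{\Lambda}(\Fp,\sS\cN)=\sS(\cN\otimes^{\LL}_{\Lambda}\Fp)
\]
are bounded.
By (ii) and (i), $\sM K$ and $\sS\cN$ have finite Tor dimension over $\cO$ and $\Lambda$ respectively.
\end{proof}

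\subsection{Embeddable schemes}\label{s42}

Let $i:X\hookrightarrow P$ be an immersion over $W_n$ of a $k$-scheme into a smooth $W_n$-scheme.
Write $X=Z\setminus T$ with $Z$ and $T$ closed in $P$, and let $\bar X$ be the closure of $X$ in $P$.

\begin{defi}[{\cite[\S4.1]{Oh}}]
The category $\cC_{P,X}$ is the full subcategory of $\Dl(\cD_{F,P})^{\circ}$ of those $\cN$ for which $\RR\Gamma_Z\cN\to\cN$ is an isomorphism and $\RR\Gamma_T\cN=0$.
When $P$ is proper, it is denoted by $\Dl(X/W_n)^{\circ}$.
\end{defi}

For a morphism $g:P\to Q$ of smooth $W_n$-schemes, the $\cO$-module pullback of a $\cD_{F,Q}$-module is a $\cD_{F,P}$-module.
The derived functor $\LL g^*$ agrees with the usual one on underlying $\cO$-modules, and by definition $g^!=\LL g^*[d_P-d_Q]$.
The main theorem is the following.

\begin{theo}\label{main}
{\rm(1)} The category $\cC_{P,X}$ does not depend on $Z$ and $T$.
The functor
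\[
\Sol_X=i^{-1}\Sol_P:\cC_{P,X}\longrightarrow\Dt(X_{\et},\Lambda)
\]
is an anti-equivalence of triangulated categories, with quasi-inverse $\rM_X=\rM_P\,i_!$.

{\rm(2)} Let $g:P\to Q$ be a morphism of smooth $W_n$-schemes such that $i'=g\circ i$ is an immersion.
Then $\RR\Gamma_{\bar X}\,g^!:\cC_{Q,X}\to\cC_{P,X}$ is an equivalence, compatible with $\Sol_X$ and $\rM_X$.

Consequently, for a $W_n$-embeddable $k$-scheme $X$, the category $\Dl(X/W_n)^{\circ}$ and its anti-equivalence with $\Dt(X_{\et},\Lambda)$ are independent of the immersion, up to natural equivalence.
\end{theo}

Part (2) requires one more lemma.

\begin{lemm}\label{pull}
For a morphism $g:P\to Q$ of smooth $W_n$-schemes and $K\in\Dc(Q_{\et},\Lambda)$, there is a natural isomorphism $g^!\rM_QK\cong\rM_Pg^{-1}K$.
\end{lemm}
\begin{proof}
Applying $\LL g^*$ to the evaluation $\sM K\otimes^{\LL}_{\Lambda}K\to\cO_{Q_{\et}}$ gives $\LL g^*\sM K\otimes^{\LL}_{\Lambda}g^{-1}K\to\cO_{P_{\et}}$.
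By adjunction we get a morphism $\LL g^*\sM K\to\sM g^{-1}K$, and we must show that it is invertible.
We may assume that $Q=\Spec R$ and $P=\Spec R'$ are charts.
By Lemma \ref{gen} we may assume that $K=j_!\Fp$ for an \'etale $R$-algebra $B$.
By Lemma \ref{bidual}, the morphism is then the natural map
$R'\otimes_R^{\LL}p^{n-1}B\to p^{n-1}(R'\otimes_RB)$.
Both sides are $(R'\otimes_RB)\otimes^{\LL}_{\Lambda}p^{n-1}\Lambda$, because $B$ is flat over $R$ and all these rings are flat over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\subset P$ be closed, with open complement $j$, and write $K_C$ for the extension by zero of $K|_C$.
The adjunction formula $\RR\uHom(j_!j^{-1}K,-)=\RR j_*j^{-1}\RR\uHom(K,-)$ shows that $\rM_P$ carries the triangle $j_!j^{-1}K\to K\to K_C\xrightarrow{+}$ to the local cohomology triangle of $\rM_PK$.
Thus
\begin{equation}\label{eloc}
\rM_P(K_C)=\RR\Gamma_C\,\rM_PK,\qquad\rM_P(j_!j^{-1}K)=\RR j_*j^{-1}\rM_PK.
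\end{equation}

(1) By Theorem \ref{smooth}, every object of $\Dl(\cD_{F,P})^{\circ}$ has the form $\rM_PK$ with $K\in\Dt(P_{\et},\Lambda)$.
By (\ref{eloc}), it lies in $\cC_{P,X}$ exactly when $K$ vanishes on $P\setminus Z$ and on $T$, that is, outside $X$.
The functors $i^{-1}$ and $i_!$ are quasi-inverse equivalences between the category of such $K$ and $\Dt(X_{\et},\Lambda)$.

(2) The map $X\to X\times_QP$ is a section of a separated morphism, so it is a closed immersion.
Hence $\bar X\cap g^{-1}(i'(X))=X$.
For $K\in\Dt(X_{\et},\Lambda)$, the complex $(g^{-1}i'_!K)_{\bar X}$ therefore vanishes outside $X$.
Its restriction to $X$ is $K$, so it equals $i_!K$.
Lemma \ref{pull} and (\ref{eloc}) give
\[
\RR\Gamma_{\bar X}\,g^!\,\rM_Q\,i'_!K\cong\rM_P\big((g^{-1}i'_!K)_{\bar X}\big)=\rM_P\,i_!K,
\]
and (2) follows from (1).

For the last assertion, given immersions of $X$ into $P_1$ and $P_2$, apply (2) to the two projections of $P_1\times_{W_n}P_2$.
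\end{proof}

\begin{rema}
The equivalence in (2) is the one used in \cite[Corollary 4.6]{Oh}.
In the definition of $\rM_X$ in \cite[\S4.3]{Oh}, the functor written $i_*$ is to be read as extension by zero, as in the proof of \cite[Lemma 4.11]{Oh}.
The proof above remains valid if the superscript $\circ$ is dropped and $\Dt$ is replaced by $\Dc$.
\end{rema}

\subsection{Cohomological operations}\label{s43}

Let $f:X\to Y$ be a morphism of $W_n$-embeddable $k$-schemes.
Using a product, choose immersions $i:X\hookrightarrow P$ and $i':Y\hookrightarrow Q$ into proper smooth $W_n$-schemes and a proper smooth morphism $g:P\to Q$ with $gi=i'f$.
Let $j:U\hookrightarrow P$ be an open subscheme in which $X$ is closed.
The operations of \cite[\S4.2]{Oh} are
\[
f^!=\RR j_*j^{-1}\RR\Gamma_{\bar X}\,g^!,\qquad
\cN\otimes^{\LL}\cN'=\cN\otimes^{\LL}_{\cO_P}\cN'[-d_P],\qquad f_+=g_+,
\]
where $g_+$ is the direct image of $\cD_{F,P}$-modules.
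We quote two properties of $g_+$.
It maps $\Dl(\cD_{F,P})^{\circ}$ to $\Dl(\cD_{F,Q})^{\circ}$ \cite[Proposition 15.5.1]{EK}, and on these categories it is left adjoint to $g^!$ \cite[Corollary 14.5.15]{EK}.

\begin{coro}
The anti-equivalences of Theorem \ref{main} carry $f^!$ to $f^{-1}$, $\otimes^{\LL}$ to $\otimes^{\LL}_{\Lambda}$, and $f_+$ to $\RR f_!$.
\end{coro}
\begin{proof}
Lemma \ref{pull} and (\ref{eloc}) give $f^!\rM_Y\cong\rM_P\,i_!i^{-1}g^{-1}i'_!=\rM_Xf^{-1}$.

Let $K\in\Dc(P_{\et},\Lambda)$ and $K'\in\Dt(P_{\et},\Lambda)$, and put $\cN=\sM K'$.
The product of the two evaluations gives a morphism
\[
\sM K\otimes^{\LL}_{\cO}\cN\longrightarrow\sM(K\otimes^{\LL}_{\Lambda}K')=\RR\uHom_{\Lambda}(K,\cN)
\]
in $D(\cA)$.
We check locally, on underlying $\cO$-modules, that it is invertible.
Lemma \ref{gen} and the quasi-coherent projection formula reduce us to $K=\Fp$.
By Theorem \ref{smooth}, $\cN$ is represented by a bounded complex $\mathcal G$ of flat $\cO$-modules, and then both sides are $p^{n-1}{\mathcal G}$.
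Since $i_!$ commutes with tensor products, the second assertion follows.

The functor $\RR g_*$ preserves $\Dt$ because $g$ is proper \cite[XIV, XVII]{SGA4}, and it is right adjoint to $g^{-1}$.
By Theorem \ref{smooth} and Lemma \ref{pull}, the functor $\rM_Q\,\RR g_*\,\Sol_P$ is left adjoint to $g^!$, hence isomorphic to $g_+$.
Therefore $f_+\rM_X\cong\rM_Q\,\RR g_*\,i_!\cong\rM_Q\,i'_!\,\RR f_!=\rM_Y\,\RR f_!$.
\end{proof}

\end{document}
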